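# A Short Proof of Asymptotic Optimality in Sequential Anomaly Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search for abnormal processes among $K$ independent processes is revisited. Only $M$ processes can be probed at once, and an abnormal process accumulates cost until its state is declared. Cohen and Zhao showed that their closed-loop index policy asymptotically minimizes the expected total cost as the allowed error probabilities vanish. Their proof bounds the tails of several random times after which the indices stay in the right order. A proof that needs no such times is given here. The strong law of large numbers determines the schedule on almost every sample path, and dominated convergence then gives the expected cost. The argument covers known models, unknown models, and multi-process probing, and it removes the restriction on the exploration parameter.

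***Index Terms*—** Anomaly detection, index policy, Sequential Probability Ratio Test (SPRT), dominated convergence.

## I. Introduction

A decision maker monitors $K$ processes, some of which are abnormal. Process $k$ is abnormal with probability $\pi_k$, in which case it costs $c_k$ per unit time until it is declared. Probing is limited and noisy, so the decision maker has to learn which processes are urgent while deciding in which order to test them.

The CL-$\pi cN$ policy of Cohen and Zhao [1] ranks the processes by posterior probability times cost, divided by expected sample size. It probes the top-ranked process, except at the times $\lceil\zeta^\ell\rceil$, which are used for round-robin exploration. The main theorem of [1] states that this policy is asymptotically optimal.

### A. Main Results

The proof in [1] lets the policy run forever and considers the last times at which the beliefs, the indices, or the parameter estimates are misleading. Four lemmas ([1, Lemmas 2, 3, 5, 6]) give polynomial tail bounds for these times, using an estimate from the controlled-sensing literature. These bounds require $\zeta$ to be close to $1$.

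We show that all four lemmas can be dropped. Draw the observations of every process in advance, and use the same sequences at all error levels. The proof then rests on two facts.

1. On almost every sample path, the strong law turns the policy into a fixed priority rule after a short deterministic initial period.
2. The policy only interleaves $K$ tests whose lengths $N_1,\dots,N_K$ it cannot affect. However badly it orders them, it finishes by time $N_1+\dots+N_K$.

The first fact bounds the cost path by path, and the second allows us to take expectations. The probability that the policy is misled is never estimated. The lower bound is also proved directly, without quoting theorems from scheduling or sequential analysis.

This gives the three theorems of [1], now for **every** $\zeta>1$. Appendix A contains the whole proof of the main theorem. As in [1], tied priorities are separated by a negligible change of the costs inside the index. In a supplement that goes beyond the argument of [1] (Proposition 1), we show that the main theorem also holds without this convention. Theorems 1–3 do not depend on the supplement.

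### B. Related Work

Sequential testing goes back to Wald [2], and its controlled version to Chernoff [3]. The present cost criterion was studied by Cohen, Zhao and Swami [4] for tests that cannot be interrupted. The model, the policy, and the division of the proof into a lower and an upper bound are taken from [1]. Tail bounds under geometric exploration with ratio near $1$ also appear in [5].

Later studies treat other policies or objectives. Polynomial costs are handled by a multi-phase algorithm in [6], and a common stopping time under composite hypotheses is minimized in [7]. The closest recent work is that of Xing and Fellouris [8]. They observe that the total sample size of interleaved SPRTs does not depend on the sampling rule, and they prove a bound like the one in our Lemma 2. They then minimize the successive detection times with a different sampling rule. Here that observation is used to replace the tail analysis of CL-$\pi cN$.

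The individual tools are classical. Pathwise asymptotics followed by domination were used for stopping times by Chow and Robbins [9]. Pre-drawn observations [10] and almost-sure analyses of forced exploration [11] are familiar from bandit problems. The change of measure in Lemma 1 is the standard one [12], [13]. The pairwise form of the value of Smith's rule [14] is standard in scheduling (cf. [15]), as is the shortest-first rule for parallel machines [16].

## II. System Model and Problem Formulation

The states $h_1,\dots,h_K\in\{0,1\}$ are independent. Process $k$ is abnormal ($h_k=1$) with probability $\pi_k\in(0,1)$ and has cost rate $c_k\ge0$. Given $h=(h_1,\dots,h_K)$, let $y_k(1),y_k(2),\dots$ be i.i.d. with density $f_k^{(h_k)}$, independently over $k$. The $r$-th probe of process $k$ reveals $y_k(r)$. Until Section V, one process is probed at each time. The Kullback–Leibler divergences $D_k^{(i)}=D(f_k^{(i)}\|f_k^{(1-i)})$ are positive and finite.

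A strategy $\mathbf s$ selects each probe using past observations. At an almost surely finite stopping time $\tau_k$, having taken $N_k$ samples of process $k$, it declares a state $\delta_k\in\{0,1\}$ and stops probing that process. Its cost is

$$C(\mathbf s)=\sum_{k:\,h_k=1}c_k\tau_k .$$

A strategy is *feasible* if $\Pr(\delta_k=1\mid h_k=0)\le\alpha_k$ and $\Pr(\delta_k=0\mid h_k=1)\le\beta_k$ for all $k$. All infima over $\mathbf s$ are over feasible strategies.

Let $P_e^{max}=\max_k\max(\alpha_k,\beta_k)$ and $L=\log(1/P_e^{max})$. Limits are taken along any sequence of constraints with $L\to\infty$. We write $a\sim b$ if $a=(1+o(1))b$, and $a\asymp b$ if $a/b$ stays between two positive constants. The regularity condition of [1], assumed throughout, is

$$t_k^{(1)}\triangleq\frac{\log(1/\alpha_k)}{D_k^{(1)}}\asymp L,\qquad t_k^{(0)}\triangleq\frac{\log(1/\beta_k)}{D_k^{(0)}}\asymp L\qquad\text{for all }k. \tag{1}$$

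## III. Known Observation Models

### A. The CL-$\pi cN$ Policy

We recall the policy of [1]. Let

$$S_k(r)=\sum_{u=1}^{r}\log\frac{f_k^{(1)}(y_k(u))}{f_k^{(0)}(y_k(u))}$$

be the log-likelihood ratio (LLR) of the first $r$ samples of process $k$.

*Declarations.* Process $k$ is declared abnormal once $S_k\ge B_k$, and normal once $S_k\le A_k$. The boundaries meet the error constraints and satisfy $B_k\sim\log(1/\alpha_k)$ and $A_k\sim\log\beta_k$. Taking equality in both is one valid choice [2].

*Index.* Let $r_k(n)$ be the number of samples of $k$ taken before time $n$, and let $d_k=(1-\pi_k)/\pi_k$. The posterior probability that $k$ is abnormal is $\pi_k(n)=(1+d_ke^{-S_k(r_k(n))})^{-1}$. The index is

$$\gamma_k(n)=\frac{\pi_k(n)\,\tilde c_k}{\pi_k(n)m_k^{(1)}+(1-\pi_k(n))m_k^{(0)}}=\frac{\tilde c_k}{m_k^{(1)}+d_km_k^{(0)}e^{-S_k(r_k(n))}}. \tag{2}$$

Here $m_k^{(i)}$ are any deterministic numbers with $m_k^{(i)}\sim t_k^{(i)}$. This includes Wald's approximations to the expected sample sizes and, by Lemma 2, their exact values. The number $\tilde c_k$ is the cost $c_k$ after the tie convention below.

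*Selection.* Fix $\zeta>1$. At the *exploration times* $\lceil\zeta^\ell\rceil$, $\ell\ge1$, the undeclared processes are probed in cyclic order. All other times are called *free*. At a free time, an undeclared process with the largest index is probed.

*Ties.* The analysis in [1] assumes that the priorities $c_k/m_k^{(1)}$ are strictly ordered, and separates ties by slightly changing the costs in the index. We make this explicit. Put $w_k=\tilde c_k/m_k^{(1)}$. For $k=1,\dots,K$ in turn, let $\tilde c_k$ be the smallest number $\ge c_k$ such that

$$|\log(w_j/w_k)|\ge 1/\log L\qquad\text{for all }j<k\text{ with }c_jc_k>0. \tag{3}$$

Each $j$ excludes an interval of length $2/\log L$ for $\log\tilde c_k$, so $\tilde c_k\sim c_k$. If the priorities stay a fixed factor apart, as the fixed tolerance in [1, Lemma 3] requires, then $\tilde c_k=c_k$ for large $L$. Performance is always measured with the true costs.

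### B. Performance Analysis

Let $C^*$ denote the cost of CL-$\pi cN$.

**Theorem 1.** *For every $\zeta>1$, as $P_e^{max}\to0$,*

$$\mathbf E(C^*)\sim\inf_{\mathbf s}\mathbf E(C(\mathbf s))\sim\sum_k\pi_kc_kt_k^{(1)}+\sum_{j<k}\pi_j\pi_k\min\big(c_jt_k^{(1)},c_kt_j^{(1)}\big).$$

*Proof:* See Appendix A.

The next statement treats priorities that coincide or approach each other and are left unperturbed. The argument of [1] does not cover this case.

**Proposition 1.** *Theorem 1 also holds with $\tilde c_k=c_k$ for all $k$, without (3). Equal indices may be resolved by any rule based on the past.*

*Proof:* See Appendix D.

## IV. Unknown Observation Models

Now process $k$ has density $f_k(\cdot|\theta_k)$. As in [1, Theorem 2], the parameter set $\Theta_k$ is finite. It consists of a normal part $\Theta_k^{(0)}$, an abnormal part $\Theta_k^{(1)}$, and an indifference region. Divergences between distinct parameter values are positive and finite.

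The true parameters are independent, with $\theta_k\in\Theta_k^{(h_k)}$. Their distribution within each part is fixed and need not be known. The error constraints on process $k$ apply at every value in $\Theta_k^{(0)}\cup\Theta_k^{(1)}$. For $\theta\in\Theta_k^{(i)}$, put

$$D_k(\theta)=\min_{\theta'\in\Theta_k^{(1-i)}}D\big(f_k(\cdot|\theta)\,\|\,f_k(\cdot|\theta')\big).$$

This quantity takes the place of $D_k^{(i)}$ in (1).

### A. The CL-$\pi cN$ Policy

Let $\lambda_k(r,\theta)=\sum_{u\le r}\log f_k(y_k(u)|\theta)$. Let $\hat\theta_k(r)$ maximize it over $\Theta_k$, and let $\lambda_k^{(i)}(r)$ be its maximum over $\Theta_k^{(i)}$. The generalized and the adaptive likelihood ratio tests use, respectively,

$$G_k(r)=\lambda_k(r,\hat\theta_k(r))\qquad\text{and}\qquad G_k(r)=\sum_{u\le r}\log f_k\big(y_k(u)\,|\,\hat\theta_k(u-1)\big).$$

State $i$ is declared once $G_k(r)-\lambda_k^{(1-i)}(r)\ge B_k^{(i)}$. The boundaries meet the error constraints, with $B_k^{(1)}\sim\log(1/\alpha_k)$ and $B_k^{(0)}\sim\log(1/\beta_k)$.

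Set $S_k=\lambda_k^{(1)}-\lambda_k^{(0)}$. Set $m_k(\theta)=B_k^{(i)}/D_k(\theta)$ on $\Theta_k^{(i)}$, and give $m_k$ any positive value on the indifference region. After $r$ samples, the index is

$$\frac{\tilde c_k}{\big(1+d_ke^{-S_k(r)}\big)\,m_k(\hat\theta_k(r))}. \tag{4}$$

Condition (3) is imposed on the finitely many priorities $\tilde c_k/m_k(\theta)$, $\theta\in\Theta_k^{(1)}$, of distinct processes. Again $\tilde c_k\sim c_k$. The selection rule is unchanged.

### B. Performance Analysis

**Theorem 2.** *With either test and for every $\zeta>1$, $\mathbf E(C^*)\sim\inf_{\mathbf s}\mathbf E(C(\mathbf s))$ as $P_e^{max}\to0$.*

*Proof:* See Appendix B.

## V. Extension to Probing Several Processes

Suppose that $M$ distinct processes can be probed at each time. The policy takes the $M$ undeclared processes with the largest indices at free times, and the next $M$ in cyclic order at exploration times. If fewer than $M$ remain, it takes all of them.

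**Theorem 3.** *If $c_1=\dots=c_K$, then under either observation model and for every $\zeta>1$, $\mathbf E(C^*)\sim\inf_{\mathbf s}\mathbf E(C(\mathbf s))$ as $P_e^{max}\to0$.*

*Proof:* See Appendix C.

## VI. Conclusion

The first-order optimality of CL-$\pi cN$ does not depend on how quickly the probability of a wrong ordering decays. The ordering becomes right on almost every path, and the total length of the tests limits the loss until it does. For this reason every geometric exploration schedule is asymptotically optimal.

## VII. Appendix

We fix the state vector $h$ and write $\Pr_h$ and $\mathbf E_h$ for conditional probability and expectation. Put $t_k=t_k^{(h_k)}$ and

$$\mathcal A=\{k:h_k=1,\ c_k>0\},\qquad V_h=\sum_{j,k\in\mathcal A,\ j\le k}\min(c_jt_k,\,c_kt_j).$$

Only the processes in $\mathcal A$ incur cost.

### A. Proof of Theorem 1

Lemma 1 shows that no strategy does better than $V_h$ to first order. Lemma 2 concerns a single SPRT. Lemma 3 shows that the policy attains $V_h$.

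**Lemma 1.** $\inf_{\mathbf s}\mathbf E_h(C(\mathbf s))\ge(1-o(1))V_h$.

*Proof:* One sample is taken at a time, so $\tau_k\ge\sum_{j:\tau_j\le\tau_k}N_j$. Each pair $j\le k$ in $\mathcal A$ therefore contributes $c_kN_j$ or $c_jN_k$ to the cost, and

$$C(\mathbf s)\ge\sum_{j,k\in\mathcal A,\ j\le k}\min(c_jN_k,\,c_kN_j). \tag{5}$$

Fix $k\in\mathcal A$ and $0<\epsilon<1/2$. Put $r=\lfloor(1-2\epsilon)t_k\rfloor$ and $x=(1-\epsilon)\log(1/\alpha_k)$. Let $h'$ be $h$ with process $k$ made normal. Every state vector has a fixed positive prior probability, so feasibility gives $\Pr_{h'}(\delta_k=1)=O(\alpha_k)$ and $\Pr_h(\delta_k=0)=O(\beta_k)$.

The event $F=\{N_k\le r,\ \delta_k=1,\ S_k(r)\le x\}$ depends on the sequence $y_k$ only through its first $r$ terms. Hence

$${\Pr}_h(F)=\mathbf E_{h'}\big(e^{S_k(r)}\mathbf 1_F\big)\le e^x\,{\Pr}_{h'}(\delta_k=1)=O(\alpha_k^{\epsilon}).$$

By the law of large numbers, $S_k(r)/\log(1/\alpha_k)\to1-2\epsilon$. It follows that, uniformly over feasible strategies,

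$${\Pr}_h(N_k\le r)\le{\Pr}_h(F)+{\Pr}_h(\delta_k=0)+{\Pr}_h(S_k(r)>x)\to0. \tag{6}$$

By (5) and (6), $C(\mathbf s)\ge(1-2\epsilon)V_h$ with probability $1-o(1)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

From now on $N_k$ refers to CL-$\pi cN$. It is the first $r$ with $S_k(r)\notin(A_k,B_k)$, so it does not depend on the order of probing.

**Lemma 2.** *Almost surely $N_k/t_k\to1$. Moreover, $N_k/L$ is bounded by an integrable random variable that does not depend on $L$.*

*Proof:* By symmetry, let $h_k=1$. Almost surely $S_k(r)/r\to D_k^{(1)}>0$. Such a path is bounded below, so it never reaches $A_k$ when $L$ is large. It first reaches $B_k$ after $(1+o(1))B_k/D_k^{(1)}\sim t_k$ samples.

Next, $\mathbf E_h(e^{-S_k(r)/2})=\rho^r$, where $\rho=\int(f_k^{(0)}f_k^{(1)})^{1/2}<1$ by the Cauchy–Schwarz inequality. Choose $\kappa>0$ with $e^{\kappa/2}\rho<1$. Then $Z=\sum_{r\ge0}e^{(\kappa r-S_k(r))/2}$ has finite mean. Since $z\le e^z$,

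$$S_k(r)\ge\kappa r-2Z\qquad\text{for all }r. \tag{7}$$

Thus $N_k\le1+(B_k+2Z)/\kappa$, and $B_k=O(L)$. ∎

**Lemma 3.** $\mathbf E_h(C^*)\le V_h+o(L)$.

*Proof:* The policy always probes an undeclared process, so

$$\tau_k\le N_1+\dots+N_K\qquad\text{for all }k. \tag{8}$$

Fix a sample path on which the strong law holds for every $S_k$, and let $L$ be large. By (8) and Lemma 2, the search lasts $O(L)$ steps. It therefore contains $O(\log L)$ exploration times.

A process that is undeclared at a time $n>\sqrt L$ has already been explored at least $\log L/(2K\log\zeta)-O(1)$ times. By the strong law, there is a constant $\nu>0$ such that its current LLR is at least $\nu\log L$ if it is abnormal, and at most $-\nu\log L$ if it is normal. So (2) gives, uniformly over $n>\sqrt L$ and undeclared $k$,

$$\gamma_k(n)=\begin{cases}w_k\,(1+O(L^{-\nu})),&k\in\mathcal A,\\[2pt] O(L^{-1-\nu}),&k\notin\mathcal A.\end{cases} \tag{9}$$

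We have $w_k\asymp1/L$ on $\mathcal A$, and $L^{-\nu}$ is negligible compared with the gap in (3). Hence, for $k\in\mathcal A$, every free time in $(\sqrt L,\tau_k]$ is given to some $j\in\mathcal A$ with $w_j\ge w_k$. Therefore

$$\tau_k\le\sqrt L+O(\log L)+\sum_{j\in\mathcal A:\,w_j\ge w_k}N_j=\sum_{j\in\mathcal A:\,w_j\ge w_k}t_j+o(L). \tag{10}$$

Since $w_k\sim c_k/t_k$, the inequality $w_j\ge w_k$ implies $c_kt_j=\min(c_jt_k,c_kt_j)+o(L)$. Multiply (10) by $c_k$ and sum over $k\in\mathcal A$. Each unordered pair occurs once, so $C^*\le V_h+o(L)$.

We have shown that $(C^*-V_h)^+/L\to0$ almost surely. By (8), this variable is at most $(\sum_kc_k)\sum_jN_j/L$, which has an integrable bound by Lemma 2. Dominated convergence completes the proof. ∎

The policy is feasible. Averaging Lemmas 1 and 3 over the finitely many $h$ gives

$$(1-o(1))\,\mathbf E(V_h)\le\inf_{\mathbf s}\mathbf E(C(\mathbf s))\le\mathbf E(C^*)\le\mathbf E(V_h)+o(L).$$

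Here $\mathbf E(V_h)$ is the expression in Theorem 1. It is of order $L$ unless all costs vanish, in which case the theorem is trivial. This proves Theorem 1. ∎

### B. Proof of Theorem 2

We condition on the parameter vector instead of $h$, define $t_k$ using $D_k(\theta_k)$, and check the three lemmas. For $\theta\ne\theta_k$, let $\Lambda_\theta(r)=\lambda_k(r,\theta_k)-\lambda_k(r,\theta)$. This is an ordinary LLR with positive drift.

*Lemma 1.* Form $h'$ by replacing $\theta_k$ with a value $\theta\in\Theta_k^{(0)}$ that attains $D_k(\theta_k)$. The proof then applies with $\Lambda_\theta$ in place of $S_k$.

*Lemma 2.* Apply (7) to the finitely many $\Lambda_\theta$. This gives $\kappa>0$ and an integrable $Z$ such that $\Lambda_\theta(r)\ge\kappa r-2Z$ for all $r$ and all $\theta\ne\theta_k$. In particular, $\hat\theta_k(r)=\theta_k$ for $r>2Z/\kappa$.

For either test, $G_k(r)-\lambda_k(r,\theta_k)$ is therefore eventually constant. It is always at least $-U$, where

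$$U=\sum_{u\ge1}\mathbf 1\{\hat\theta_k(u-1)\ne\theta_k\}\,\max_\theta\left|\log\frac{f_k(y_k(u)|\theta_k)}{f_k(y_k(u)|\theta)}\right|.$$

The two factors in each term are independent. The second has a fixed finite mean, and the indicators sum to at most $1+2Z/\kappa$. Thus $U$ is integrable.

The statistic for declaring the wrong state is eventually constant, so it never reaches its boundary when $L$ is large. The statistic for the true state is $(1+o(1))\,rD_k(\theta_k)$ almost surely, and it is at least $\kappa r-2Z-U$. Both claims of Lemma 2 follow as before.

*Lemma 3.* Almost surely $\hat\theta_k(r)=\theta_k$ for large $r$, and $S_k(r)/r\to\pm D_k(\theta_k)$, with the plus sign when $k$ is abnormal. So the index (4) satisfies (9) with $w_k=\tilde c_k/m_k(\theta_k)$. The rest of the proof is unchanged.

Averaging over the finitely many parameter vectors proves the theorem. ∎

### C. Proof of Theorem 3

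Only the scheduling inequalities (5) and (10) need replacing. Let $c>0$ be the common cost. Label $\mathcal A=\{1,\dots,K_1\}$ by decreasing $w_k$. Then $v_k=c/w_k$ increases with $k$, and $v_k\sim t_k$. Define $T_k=v_k+T_{k-M}$, with $T_k=0$ for $k\le0$. This sequence is nondecreasing.

*Lower bound.* By (6), with probability $1-o(1)$ a feasible strategy takes at least $(1-3\epsilon)v_k$ samples of every $k\in\mathcal A$. Sort its declaration times on $\mathcal A$ as $\tau_{(1)}\le\dots\le\tau_{(K_1)}$, and set $\tau_{(i)}=0$ for $i\le0$.

Among the first $q$ processes in this order, the number probed at time $n$ is at most

$$\min\big(M,\ \#\{i\le q:\tau_{(i)}\ge n\}\big)=\#\{q-M<i\le q:\tau_{(i)}\ge n\}.$$

Summing over $n\ge1$ gives

$$\sum_{i=q-M+1}^q\tau_{(i)}\ge(1-3\epsilon)\sum_{i=1}^qv_i=(1-3\epsilon)\sum_{i=q-M+1}^qT_i .$$

Adding these inequalities for $q=K_1,K_1-M,\dots$ yields $C(\mathbf s)\ge(1-3\epsilon)\,c\sum_kT_k$.

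*Upper bound.* Fix a path as in Lemma 3. Suppose that time $\sqrt L$ has passed and that processes $1,\dots,k-M$ have been declared. By (9) and (3), process $k$ is then probed at every free time until it is declared. Hence

$$\tau_k\le\max\big(\sqrt L,\tau_1,\dots,\tau_{k-M}\big)+N_k+O(\log L).$$

By induction, $\tau_k\le T_k+o(L)$. Inequality (8) still holds, so dominated convergence and averaging finish the proof as in Appendix A. ∎

### D. Proof of Proposition 1

Condition (3) was used only to keep the indices in $\mathcal A$ in a fixed order. Without it, two processes of nearly equal priority might take turns. We show that, with high probability, their order freezes early.

Fix a small $\epsilon>0$, and let $n^*\asymp L$ be the last exploration time not exceeding $\epsilon L$. Lemma 2 and (9) did not use (3). They show that, with probability $1-o(1)$:

- all declarations occur in $(\epsilon L,L/\epsilon)$;
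- after time $\sqrt L$, free times go only to $\mathcal A$ until all of $\mathcal A$ is declared.

We absorb the complementary event into the $o(1)$ terms below.

For $i\in\mathcal A$, (2) reads $1/\gamma_i(n)=1/w_i+X_i(n)$, where $X_i(n)=b_ie^{-S_i(r_i(n))}$ and $b_i>0$ is deterministic. Fix distinct $j,k\in\mathcal A$. After splitting into two subsequences, we may assume $\Delta=1/w_j-1/w_k\ge0$. Then

$$Y(n)=\log\frac{\Delta+X_j(n)}{X_k(n)}$$

has the sign of $\gamma_k(n)-\gamma_j(n)$. It is increasing in $S_k$, decreasing in $S_j$, and 1-Lipschitz in each.

*Step 1: A wide lead is kept.* Let $s\asymp L$ be deterministic. The interval $[s,L/\epsilon]$ contains at most $J$ exploration times, with $J$ independent of $L$. For each of $S_j$ and $S_k$, take its largest future drop below its value at time $s$, and add the absolute values of its next $J$ increments. Let $R$ be the total over both processes. Then $R$ is finite, and its law does not depend on $L$.

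As long as $Y$ keeps its sign and both processes are undeclared, the trailing one is probed only at exploration times. So $Y$ moves toward zero by at most $R$. By induction on $n$, if $|Y(s)|>R$, then $Y(n)$ keeps its sign and $|Y(n)|\ge|Y(s)|-R$ until one of the two is declared.

*Step 2: A process that is chosen often takes over.* Say that $i\in\mathcal A$ *locks* at a free time $n$ if it is probed at $n$ and $S_i(r)>S_i(r_i(n))$ for all $r>r_i(n)$. It is then probed continuously until the next exploration time or its declaration.

Let $\psi=\inf\{r\ge1:S_i(r)\le0\}$. Since $S_i(r)\to\infty$, we have $\Pr_h(\psi=\infty)>0$. From any deterministic time, start a trial at the first free probe of $i$. End it when $S_i$ returns to or below its starting value, and start the next trial at the next free probe of $i$.

Given the past, the length of each trial in samples has the law of $\psi$, and an infinite trial begins with a lock. So the number of free probes of $i$ before its first lock is stochastically bounded by a finite variable $Q_i$: the sum of independent copies of $\psi$ preceding the first infinite one. Its law depends on neither $L$ nor the starting time.

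*Step 3: $|Y(n^*)|\to\infty$ in probability.* Fix $W,\eta>0$. Choose $g$ and then $W'$ so that, for $i=j,k$, each of the following has probability less than $\eta$: that $Q_i>g$, and that the absolute values of $g$ increments of $S_i$ sum to more than $W'$.

Now fix an integer $q$, and let $n'$ be the exploration time $qK$ places before $n^*$. In the window $[n',n^*)$, every process is explored $q$ times, and the free times form $qK$ stretches, each of length $\asymp L$. Put $X_i'=b_ie^{-S_i(r_i(n')+q)}$. By Step 2 and the strong law, the following hold outside an event of probability $4\eta+o(1)$.

- If $i\in\{j,k\}$ does not lock in the window, it receives at most $q+g$ samples there, and $|\log(X_i(n^*)/X_i')|\le W'$.
- In each stretch, some process locks within the first $\sqrt L$ steps and takes the rest of the stretch.
- For $i=j,k$, we have $\max_{r\le L}|S_i(r)-rD_i^{(1)}|=o(L)$.

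There are three cases.

(a) *Process $k$ locks in the window.* At its first lock, $Y\ge0$. By the end of that stretch, $Y$ has grown by an amount of order $L$. Step 1, applied at the ends of the $qK$ stretches, gives $Y(n^*)>W$ except with probability $o(1)$.

(b) *Neither process locks.* Then $Y(n^*)$ is within $2W'$ of $\log(\Delta+X_j')-\log X_k'$.

(c) *Process $j$ locks and $k$ does not.* At the first lock of $j$, we have $X_j\le X_k$. From then until $n^*$, process $j$ receives order $L$ samples and $k$ at most $q+g$. So $X_j(n^*)/X_k(n^*)=o(1)$, and $e^{Y(n^*)}=\Delta/X_k(n^*)+o(1)$.

Thus, apart from the excluded events, $|Y(n^*)|\le W$ forces $\log X_k'$ to lie within $W+2W'+1$ of either $\log(\Delta+X_j')$ or $\log\Delta$. The latter is possible only if $\Delta>0$.

Condition on the history before $n'$ and on the sequence $y_j$. Both targets are then fixed, while $-\log X_k'$ is a constant plus $q$ fresh increments of $S_k$. These increments are nonconstant, because $\mathbf E_h(S_k(1))>0$ and $\mathbf E_h(e^{-S_k(1)})=1$.

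The Kolmogorov–Rogozin inequality [17] states that, for i.i.d. nonconstant real variables $\xi_u$ and fixed $a>0$,

$$\sup_x\Pr(|\xi_1+\dots+\xi_q-x|\le a)=O(q^{-1/2}).$$

Therefore $\limsup\Pr_h(|Y(n^*)|\le W)\le4\eta+O(q^{-1/2})$. Since $W'$ does not depend on $q$, we may let $q\to\infty$ and then $\eta\to0$.

*Step 4: The cost.* Apply Steps 1 and 3 to every pair. With probability $1-o(1)$, the undeclared members of $\mathcal A$ keep the strict index order that they have at time $n^*$. Then (10) holds for this order, with an additional term $\epsilon L$.

By (9), $\gamma_j(n^*)\ge\gamma_k(n^*)$ still implies $c_kt_j=\min(c_jt_k,c_kt_j)+o(L)$. Hence $C^*\le V_h+\epsilon L\sum_kc_k+o(L)$ with probability $1-o(1)$. As $\epsilon$ is arbitrary, $(C^*-V_h)^+/L\to0$ in probability. Dominated convergence and Lemma 1 finish the proof as in Appendix A. ∎
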